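\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caZ}{\mathcal{Z}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Jantzen coefficients for Kac--Moody algebras]{Jantzen coefficients and simplicity of generalized Verma modules over Kac--Moody algebras}
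\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the simple generalized Verma modules of nonnegative level over any symmetrizable Kac--Moody algebra, for any standard parabolic subalgebra. This extends the criterion of Xiao and Zhang for semisimple Lie algebras and the theorem of Gorelik and Kac on vacuum modules. For finite dimensional Levi subalgebras we bound the Jantzen coefficients by a divisor function, and we show that the bound is attained with arbitrarily large values. For affine Lie algebras we prove a finiteness theorem at negative level, and we compute all noncritical Jantzen coefficients in the classical types.
\end{abstract}

\maketitle

\section{Introduction}

Generalized Verma modules are the standard objects of the category $\caO^\frp$, and a basic problem is to decide when they are simple. For semisimple Lie algebras, Jantzen \cite{J} expressed the answer as the vanishing of a signed sum over roots. The difficulty lies in the cancellation among its terms. Xiao and Zhang \cite{XZ} collected these terms into \emph{Jantzen coefficients} and reduced their computation to a finite list of basic systems. They obtained a simplicity criterion, the bound $2$ for the coefficients, and an explicit vanishing rule in the classical types. The coefficients have been applied to radical filtrations \cite{HX} and to blocks \cite{X, HXZ}.

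For a Kac--Moody algebra the sum is usually infinite, and there is no finite list of basic systems. Verma modules were settled by Kac and Kazhdan \cite{KK}. Gorelik and Kac \cite{GK} found the determinant of a module induced from a one dimensional module. They pointed out that it is a nontrivial problem to decide when its exponents are positive, and they solved this problem for the vacuum modules of affine Lie algebras. The results of \cite{XZ} and \cite{GK} are the closest to ours that we know of.

We now state our results. Let $\frg$ be an indecomposable symmetrizable Kac--Moody algebra with simple roots $\Delta$, real roots $\Phi$ and Weyl group $W$. Any $I\subset\Delta$ gives a subsystem $\Phi_I$ with Weyl group $W_I$ and a parabolic subalgebra $\frp=\frl\oplus\fru$. Put
\[
\Lambda_I^+=\{\lambda\in\frh^*\mid\ip{\lambda}{\alpha^\vee}\in\bbZ^{>0}\ \mbox{for all}\ \alpha\in I\},\qquad
M_I(\lambda)=U(\frg)\otimes_{U(\frp)}F(\lambda-\rho),
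\]
where $\lambda\in\Lambda_I^+$ and $F(\lambda-\rho)$ is the simple $\frl$-module of highest weight $\lambda-\rho$. Set
\[
\Phi_{[\lambda]}=\{\beta\in\Phi\mid\ip{\lambda}{\beta^\vee}\in\bbZ\},\qquad
\Phi_\lambda=\{\beta\in\Phi\mid\ip{\lambda}{\beta}=0\}.
\]
We say that $\lambda$ is \emph{noncritical} if $2\ip{\lambda}{\beta}\neq n\ip{\beta}{\beta}$ for all positive imaginary roots $\beta$ and all $n\in\bbZ^{>0}$. We say that $\lambda$ has \emph{nonnegative level} if $\ip{\lambda}{z}\notin\bbQ^{<0}$ for all $z$ in
\[
\caZ=\{z\in\bbZ^{\geq0}\Delta\mid Wz\subset\bbZ^{\geq0}\Delta\}.
\]
This holds for every weight in finite type, and for every weight of the Tits cone in any type. In affine type it means $\ip{\lambda}{\delta}\notin\bbQ^{<0}$, where $\delta$ is the null root. A proper parabolic subgroup of an irreducible affine Weyl group is \emph{special} if it maps onto the finite Weyl group. The infinite dihedral group counts as an affine Weyl group.

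\smallskip
\noindent{\bf Theorem A} (Theorem \ref{thmA}) Let $I\subset\Delta$ be arbitrary and let $\lambda\in\Lambda_I^+$ have nonnegative level. Then $M_I(\lambda)$ is simple if and only if $\lambda$ is noncritical and each irreducible component $\Phi'$ of $\Phi_{[\lambda]}$ satisfies one of the following conditions.
\begin{itemize}
\item[(1)] $\Phi'\subset\Phi_I$ or $\Phi'\subset\Phi_\lambda$.
\item[(2)] $\Phi'$ is finite, and the generalized Verma module attached to $\lambda|_{\Phi'}$ and the pair $(\Phi_I\cap\Phi',\Phi')$ is simple.
\item[(3)] $W(\Phi')$ is an affine Weyl group in which both $W(\Phi_I\cap\Phi')$ and $W(\Phi_\lambda\cap\Phi')$ are special.
\end{itemize}
\smallskip

Condition (2) is decided by \cite[Theorem A and \S6.3]{XZ}. Thus Theorem A completes the classification of \cite{XZ} by exactly one family of infinite root systems. Its proof uses no case analysis.

\begin{example}
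Let $\frg$ be untwisted affine and let $k+h^\vee\in\bbQ^{>0}$. The Weyl module of level $k$ and highest weight $\Lambda$ is simple if and only if $\ip{\Lambda+\bar\rho}{\alpha}\in(k+h^\vee)\bbZ$ for every root $\alpha$ of the finite root system (Corollary \ref{weyl}). The case $\Lambda=0$ is due to Gorelik and Kac \cite[Theorem 0.2.1]{GK}.
\end{example}

The Jantzen coefficients $c(\lambda,\mu)$ are defined in \S3.1. Write $\htt_I$ for the sum of the coefficients of the simple roots outside $I$, and $\tau(N)$ for the number of positive divisors of $N$.

\smallskip
\noindent{\bf Theorem B} (Theorem \ref{thmB}, Example \ref{sharp}) Suppose that $W_I$ is finite, $\lambda$ is noncritical and $c(\lambda,\mu)\neq0$. Then $|c(\lambda,\mu)|\leq r\,\tau(\htt_I(\lambda-\mu))$, where $r$ is the number of lengths of real roots. For every $m\geq1$ there is an example with $r=1$ in which both sides equal $m+1$.
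\smallskip

In particular, the uniform bound of \cite[Theorem C]{XZ} has no analogue in indefinite type. For affine Lie algebras, Theorem A covers all levels except the negative rational ones. There we prove the following.

\smallskip
\noindent{\bf Theorem C} (Theorem \ref{thmC}) Let $\frg$ be affine. Suppose that $\ip{\lambda}{\delta}\in\bbQ^{<0}$ and that $\Phi_{[\lambda]}$ is irreducible. Consider the modules $M_I(\mu)$ with $\mu\in W(\Phi_{[\lambda]})\lambda\cap\Lambda_I^+$. If $W_I$ and $W(\Phi_\lambda)$ are both special in $W(\Phi_{[\lambda]})$, all of them are simple. Otherwise only finitely many are simple.

\smallskip
\noindent{\bf Theorem D} (Theorem \ref{thmD}, Corollary \ref{bound}) Let $\frg$ be affine and $\lambda$ noncritical. Then $|c(\lambda,\mu)|\leq1$ if $W$ has type $\tilde A$, and $|c(\lambda,\mu)|\leq2$ if $W$ has type $\tilde B$, $\tilde C$ or $\tilde D$. These bounds are attained, and Theorem \ref{thmD} gives the exact values. In all affine types $|c(\lambda,\mu)|\leq240$.
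\smallskip

In type $\tilde A$ the rule is essentially known from the sum formula for cyclotomic $q$-Schur algebras \cite{JM}. Related cancellations for Weyl modules of algebraic groups appear in \cite{AK, DT}. That noncritical blocks depend only on Coxeter data is a theorem of Fiebig \cite{F}; we need only an elementary form of this principle. In indefinite type we use limit directions of roots, which were studied in \cite{HLR}.

Two questions are not settled here. In the exceptional affine types we neither list the finite set in Theorem C nor find the best constant in Theorem D. In indefinite type we do not classify the simple modules whose level fails to be nonnegative.

Section 2 fixes notation. Section 3 extends Jantzen's criterion and reduces it to counting reflections in double cosets. Section 4 proves Theorem B. Section 5 counts reflections in infinite Weyl groups, and section 6 deduces Theorems A and C. Section 7 treats the classical affine types.

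\section{Notations and definitions}

\subsection{General notations}
Our reference for Kac--Moody algebras is \cite{K}. The invariant form $\ip{-}{-}$ on $\frh^*$ is nondegenerate, and $\ip{\alpha}{\alpha}\in\bbQ^{>0}$ for $\alpha\in\Delta$. Let $R$ be the set of all roots and $R_I=R\cap\bbZ I$. We write $\det w=(-1)^{\ell(w)}$, and $\mu\leq\lambda$ when $\lambda-\mu\in\bbZ^{\geq0}\Delta$. The Verma modules of $\frg$ and $\frl$ with highest weight $\mu-\rho$ are $M(\mu)$ and $M_\frl(\mu)$. A \emph{parabolic subgroup} of a Coxeter group is a conjugate of a standard one.

We recall \cite[Theorem 4.3]{K}. If $K$ is a connected set of simple roots which is not of finite type, there is $z\in\sum_{\alpha\in K}\bbZ^{>0}\alpha$ such that, for all $\alpha\in K$,
\begin{equation}\label{tri}
\ip{z}{\alpha}=0\ \ (K\ \mbox{affine}),\qquad\ip{z}{\alpha}<0\ \ (K\ \mbox{indefinite}).
\end{equation}

The set $\caZ$ contains the positive imaginary roots. So a weight of nonnegative level is critical exactly when it is orthogonal to an isotropic root.

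\subsection{Integral root systems}
The following facts are in \cite[\S5.7]{MP} and \cite[\S2]{KT}. The positive roots of $\Phi_{[\lambda]}$ have a simple system $\Delta_{[\lambda]}$, which may be infinite and linearly dependent. It makes $W_{[\lambda]}=W(\Phi_{[\lambda]})$ a Coxeter group whose reflections are the $s_\beta$ with $\beta\in\Phi_{[\lambda]}$. Each finite $K\subset\Delta_{[\lambda]}$ defines a symmetrizable generalized Cartan matrix with Weyl group $W_K$. If $\lambda\in\Lambda_I^+$, then $I\subset\Delta_{[\lambda]}$.

The irreducible components of $\Phi_{[\lambda]}$ are mutually orthogonal, so there are at most $\dim\frh$ of them. A connected $K$ with $|K|>\dim\frh+1$ has a Cartan matrix of corank at least two, so it is indefinite.

For a reduced expression $w=s_{\beta_1}\cdots s_{\beta_k}$ and $x\in\frh^*$ we have
\begin{equation}\label{tele}
x-wx=\sum_{j=1}^k\ip{x}{\beta_j^\vee}\,s_{\beta_1}\cdots s_{\beta_{j-1}}\beta_j,
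\end{equation}
and the roots on the right are positive. Hence the stabilizer of a dominant or antidominant $x$ is generated by the simple reflections in it. Moreover, if $x$ is conjugate to a dominant weight and $wx\neq x$, then
\begin{equation}\label{pos}
\ip{x-wx}{x-wx}=2\ip{x}{x-wx}>0.
\end{equation}

\section{Jantzen's simplicity criterion and reduction lemmas}

\subsection{The criterion}
\begin{definition}
For $\lambda,\mu\in\Lambda_I^+$, the \emph{Jantzen coefficient} is
\[
c(\lambda,\mu)=\sum\det(w)\mult(\beta),
\]
summed over the triples $(w,\beta,n)\in W_I\times(R^+\setminus R_I)\times\bbZ^{>0}$ with $2\ip{\lambda}{\beta}=n\ip{\beta}{\beta}$ and $w(\lambda-n\beta)=\mu$.
\end{definition}

The sum is finite, since $w\beta>0$ forces $w\lambda\geq\mu$. In finite type and for $\mu<\lambda$ this is the definition of \cite{XZ}. The next result is due to Jantzen \cite{J} in finite type; see \cite{GK} for the case $\dim F(\lambda-\rho)=1$. We include a proof in the generality that we need.

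\begin{theorem}\label{crit}
Let $\lambda\in\Lambda_I^+$. Then $M_I(\lambda)$ is simple if and only if $c(\lambda,\mu)=0$ for all $\mu\in\Lambda_I^+$.
\end{theorem}

\begin{proof}
Let $\sigma$ be the Chevalley anti-involution and $\fru^-=\sigma(\fru)$. Let $\pi:U(\frg)\to U(\frl)$ be the projection along $\fru^-U(\frg)+U(\frg)\fru$. Fix a basis $(y_a)$ of $U(\fru^-)$ consisting of weight vectors. For a subquotient $V$ of a Verma module of $\frl$, define a weight preserving operator on $U(\fru^-)\otimes V$ by
\[
S_V(y_a\otimes v)=\sum_by_b\otimes\pi(\sigma(y_b)y_a)v.
\]
It is natural in $V$. If $V$ is a highest weight module with contravariant form $B_V$, the contravariant form of the induced module has matrix $(1\otimes B_V)S_V$. So $M_I(\lambda)$ is simple exactly when $S_F$ is bijective, where $F=F(\lambda-\rho)$.

The Kac--Kazhdan formula \cite{KK} says that the determinant of the contravariant form on $M(\mu)_\omega$ is a nonzero constant times
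\[
\prod_{\beta\in R^+}\prod_{n\geq1}\big(2\ip{\mu}{\beta}-n\ip{\beta}{\beta}\big)^{\mult(\beta)\dim M(\mu-n\beta)_\omega}.
\]
This is an identity of polynomials in $\mu$, with $\mu-\omega$ fixed. Dividing by the same formula for $\frl$, we see that $\det S_{M_\frl(\mu)}$ in weight $\omega$ is the part of this product with $\beta\notin R_I$.

Choose $\nu\in\frh^*$ with $\ip{\nu}{\beta}=\htt_I\beta$ for all roots $\beta$. Twist $V$ by the character $t\nu$ of $\frl$, and let $o_\omega(V)$ be the order at $t=0$ of the determinant of $S$ in weight $\omega+t\nu$. It is additive in exact sequences and finite for Verma modules. It vanishes if $V$ has no weight $\geq\omega$. By local composition series \cite[\S\S9.6--9.7]{K} it is therefore a linear function of $\ch V$.

The Weyl--Kac formula gives $\ch F=\sum_{w\in W_I}\det(w)\ch M_\frl(w\lambda)$, and $W_I$ permutes $R^+\setminus R_I$. Hence
\[
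\sum_\omega o_\omega(F)e^\omega=\sum_{(\beta,n)}\mult(\beta)\sum_{w\in W_I}\det(w)\ch M(w(\lambda-n\beta)),
\]
where $\beta\in R^+\setminus R_I$ and $2\ip{\lambda}{\beta}=n\ip{\beta}{\beta}$. Each weight occurs in finitely many terms. The orbit $W_I(\lambda-n\beta)$ is bounded above, so it contains an $I$-dominant weight $\mu$. The inner sum is $\pm\ch M_I(\mu)$ if $\mu\in\Lambda_I^+$, and is zero otherwise. The right side thus equals $\sum_\mu c(\lambda,\mu)\ch M_I(\mu)$. Considering a maximal $\mu$ shows that it vanishes only when all coefficients do.
\end{proof}

Following \cite{XZ}, put
\[
\Psi_\lambda^+=\{\beta\in\Phi^+\setminus\Phi_I\mid\ip{\lambda}{\beta^\vee}\in\bbZ^{>0}\},\qquad
\Psi^+_{\lambda,\mu}=\{\beta\in\Psi_\lambda^+\mid\mu\in W_Is_\beta\lambda\},
\]
and let $\Psi_\lambda^{++}$ be the union of the sets $\Psi_{\lambda,\mu}^+$ for $\mu\in\Lambda_I^+$. For noncritical $\lambda$ we have
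\begin{equation}\label{real}
c(\lambda,\mu)=\sum_{\beta\in\Psi_{\lambda,\mu}^+}\det w_\beta,\qquad\mbox{where}\ w_\beta\in W_I,\ \ \mu=w_\beta s_\beta\lambda.
\end{equation}

\subsection{Reduction to Coxeter groups}
\begin{definition}
Let $P,Q$ be parabolic subgroups of a Coxeter group with $P\cap Q=1$. A reflection $t$ is \emph{admissible} if $t\notin P\cup Q$ and $P\cap tQt=1$. For such $t$ put
\[
C(t)=\sum\det u,
\]
summed over the pairs $(u,v)\in P\times Q$ for which $utv$ is a reflection.
\end{definition}

So $C(t)$ is a signed count of the reflections in $PtQ$. The sum will be finite whenever we use it. Taking inverses shows that it is unchanged when $P$ and $Q$ are interchanged.

\begin{lemma}\label{red}
Let $\lambda\in\Lambda_I^+$ be noncritical. Suppose that $W_{[\lambda]}\lambda$ contains a weight which is dominant, or one which is antidominant, for $\Delta_{[\lambda]}$. For a component $\Phi'$ of $\Phi_{[\lambda]}$ put $P=W(\Phi_I\cap\Phi')$ and $Q=W(\Phi_\lambda\cap\Phi')$. Then $P$ and $Q$ are parabolic in $W(\Phi')$, and $P\cap Q=1$. A positive root $\beta\in\Phi'$ with $\ip{\lambda}{\beta}>0$ lies in $\Psi_\lambda^{++}$ if and only if $s_\beta$ is admissible. In that case
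\[
c(\lambda,ws_\beta\lambda)=\det(w)\,C(s_\beta),\qquad\mbox{where}\ w\in W_I,\ \ ws_\beta\lambda\in\Lambda_I^+.
\]
\end{lemma}

\begin{proof}
The stabilizer of $\lambda$ in $W_{[\lambda]}$ is the parabolic subgroup $W(\Phi_\lambda)$, and it meets $W_I$ trivially. The stabilizer of $s_\beta\lambda$ in $W_I$ is $P\cap s_\beta Qs_\beta$. This proves the first assertions.

Let $\beta\in\Psi_\lambda^{++}$, and let $\gamma\in\Phi_{[\lambda]}$ be positive. For $u\in W_I$, the equation $s_\gamma\lambda=us_\beta\lambda$ means that $s_\gamma=us_\beta v$ with $v\in W(\Phi_\lambda)$. It implies $\ip{\lambda}{\gamma^\vee}\htt_I\gamma=\ip{\lambda}{\beta^\vee}\htt_I\beta>0$, so $\gamma\in\Psi_\lambda^+$. Now $W_{[\lambda]}$ is the direct product of the groups of its components, and a reflection lies in a single factor. The factor of $us_\beta v$ in $W(\Phi')$ is nontrivial because $s_\beta\lambda\notin W_I\lambda$. Hence $u\in P$ and $v\in Q$, and the formula follows from (\ref{real}).
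\end{proof}

\subsection{Weights of nonnegative level}
\begin{lemma}\label{dom}
Let $\lambda$ have nonnegative level, and let $\Phi'$ be a component of $\Phi_{[\lambda]}$ with simple system $\Delta'$ and Weyl group $W'$. Then either $W'\lambda$ contains a $\Delta'$-dominant weight, or $\Delta'$ is a finite set of affine type whose null root is orthogonal to $\lambda$. In the second case $\lambda$ is critical.
\end{lemma}

\begin{proof}
We may assume that $\Phi'$ is infinite. Put $K=\Delta'$ if $\Delta'$ is finite. Otherwise choose a finite connected indefinite $K\subset\Delta'$ with the same span as $\Delta'$. Take $z$ as in (\ref{tri}). If $K$ is indefinite, then $\ip{z}{\beta}<0$ for all $\beta\in\Delta'$, since no root in the span of $K$ is orthogonal to $K$. In both cases $W'z\subset\bbZ^{\geq0}\Delta'$ by (\ref{tele}).

An element $w\in W$ makes only finitely many positive roots of $\Phi'$ negative. So $ww'\Delta'\subset\Phi^+$ for some $w'\in W'$, and $wz=ww'(w'^{-1}z)\geq0$. Thus $W'z\subset\caZ$. The numbers $\ip{w'\lambda}{z}$ for $w'\in W'$ are therefore nonnegative rationals, and their denominators are bounded.

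If $K$ is indefinite, choose $\lambda_0\in W'\lambda$ with $\ip{\lambda_0}{z}$ minimal. Comparison with $s_\beta\lambda_0$ for $\beta\in\Delta'$ shows that $\lambda_0$ is dominant. If $K$ is affine and $\ip{\lambda}{z}>0$, there is a dominant conjugate by \cite[Proposition 5.8]{K}. Finally let $K$ be affine and $\ip{\lambda}{z}=0$. Choose $\beta\in\Phi'$ and $m>0$ with $mz-\beta\in\Phi'$. Since $\ip{mz-\beta}{\beta^\vee}=-2$, the sum $mz$ is a root of $\frg$. It is isotropic, so $\lambda$ is critical.
\end{proof}

\begin{lemma}\label{critical}
If $\lambda\in\Lambda_I^+$ is critical and has nonnegative level, then $M_I(\lambda)$ is not simple.
\end{lemma}

\begin{proof}
Let $\delta$ be a positive isotropic root orthogonal to $\lambda$. Then $\delta\notin R_I$. Fix $n\geq1$ and consider the terms $(\beta,n')$ of the sum formula with
\[
u(\lambda-n'\beta)=\lambda-n\delta\qquad\mbox{for some}\ u\in W_I.
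\]

Suppose that $\beta$ is imaginary. Pairing with $\lambda$ gives $n'\ip{\lambda}{u\beta}=-\ip{\lambda}{\lambda-u\lambda}$. For $u\neq1$ this is a negative rational by (\ref{pos}), contrary to the hypothesis. So $u=1$. In particular $\lambda-n\delta$ has trivial stabilizer in $W_I$, and is conjugate to some $\mu_n\in\Lambda_I^+$. All imaginary terms of $c(\lambda,\mu_n)$ have the same sign. There are at least $\tau(n)$ of them, because the multiples of $\delta$ are roots.

Suppose that $\beta$ is real. Write $us_\beta=\prod w_c$ according to the components of $\Phi_{[\lambda]}$. Then $n\delta=\sum(\lambda-w_c\lambda)$ is a sum of mutually orthogonal vectors. Their norms are nonnegative by Lemma \ref{dom} and (\ref{pos}), so they all vanish. For the components not containing $\beta$ we have $w_c\in W_I$, whence $w_c=1$. By (\ref{pos}) again, the component $\Phi'$ of $\beta$ must be affine with null root orthogonal to $\lambda$. So $u$ lies in the finite group $W(\Phi_I\cap\Phi')$. Given $n$ and $u$, there is at most one $\beta$. The number of real terms is thus bounded independently of $n$.

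Hence $c(\lambda,\mu_n)\neq0$ when $\tau(n)$ is large, and Theorem \ref{crit} applies.
\end{proof}

\section{Jantzen coefficients}

\subsection{A bound by the divisor function}
\begin{theorem}\label{thmB}
Let $W_I$ be finite and let $\lambda,\mu\in\Lambda_I^+$ with $\lambda$ noncritical. If $\beta,\gamma\in\Psi^+_{\lambda,\mu}$ have the same length and $\ip{\lambda}{\beta^\vee}=\ip{\lambda}{\gamma^\vee}$, then $\beta=\gamma$. Consequently, if $\Psi^+_{\lambda,\mu}\neq\emptyset$ and there are $r$ lengths of real roots, then
\[
|c(\lambda,\mu)|\leq|\Psi_{\lambda,\mu}^+|\leq r\,\tau(\htt_I(\lambda-\mu)).
\]
\end{theorem}

\begin{proof}
Let $L$ be the lattice spanned by the real roots of the same length as $\beta$. It is $W$-stable and spans $\bbQ\Delta$. The norm of each of its elements is an integer multiple of $\ip{\beta}{\beta}$. For $\alpha\in\Phi$ let $\tilde\alpha\in\bbZ^{>0}\alpha$ generate $L\cap\bbQ\alpha$. As $x-s_\alpha x\in L\cap\bbQ\alpha$ for $x\in L$, we have $\ip{L}{\tilde\alpha^\vee}\subset\bbZ$. It follows that $\bigoplus_{\alpha\in\Delta}\bbZ\tilde\alpha$ is $W$-stable. It contains the simple roots of the same length as $\beta$, so it equals $L$. Thus $\{\tilde\alpha\mid\alpha\in\Phi_I\}$ is a finite root system with Weyl group $W_I$ and root lattice $L\cap\bbQ I$.

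Put $b=\ip{\lambda}{\beta^\vee}$ and $\zeta=\lambda/b$. The weights $s_\beta\zeta=\zeta-\beta$ and $s_\gamma\zeta=\zeta-\gamma$ are $\Phi_I$-regular, and $\zeta-\beta=u(\zeta-\gamma)$ for some $u\in W_I$. Then $\zeta-u\zeta=\beta-u\gamma$ lies in $L\cap\bbQ I$. By \cite[Theorem 3.4]{H}, the elements of a finite Weyl group that fix a weight modulo the root lattice are generated by the reflections in its integral roots. So $u\in W(\Sigma)$, where
\[
\Sigma=\{\alpha\in\Phi_I\mid\ip{\zeta}{\tilde\alpha^\vee}\in\bbZ\}.
\]

We claim that $\zeta$ and $\zeta-\beta$ lie in the same chamber of $\Sigma$. Otherwise there is $\alpha\in\Sigma$ with $0<j<m$, where $j=\ip{\zeta}{\tilde\alpha^\vee}$ and $m=\ip{\beta}{\tilde\alpha^\vee}$. The vector $z=\beta-(m-j)\tilde\alpha$ lies on the $\alpha$-string between $\beta$ and $s_\alpha\beta$, so it is a positive root. It is imaginary, since
\[
\ip{z}{z}=\ip{\beta}{\beta}-j(m-j)\ip{\tilde\alpha}{\tilde\alpha}\leq0.
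\]
But $\zeta-z=s_\alpha s_\beta\zeta$, and comparing norms gives $2\ip{\lambda}{z}=b\ip{z}{z}$. So $\lambda$ is critical, a contradiction.

The claim also holds for $\gamma$. Hence $u=1$ and $\beta=\gamma$. The bound follows because $\ip{\lambda}{\beta^\vee}\htt_I\beta=\htt_I(\lambda-\mu)$ for every $\beta\in\Psi_{\lambda,\mu}^+$.
\end{proof}

\subsection{Sharpness}
\begin{example}\label{sharp}
Let $m\geq1$. Take the Dynkin diagram to be the path
\[
\alpha_m',\ \dots,\ \alpha_1',\ \alpha_0,\ \alpha_1,\ \dots,\ \alpha_m.
\]
All simple roots have norm $2$. Adjacent ones have inner product $-1$, except that $\ip{\alpha_0}{\alpha_1}=\ip{\alpha_0}{\alpha_1'}=-2$. Let $I=\Delta\setminus\{\alpha_0\}$, and let $\nu$ be a fundamental weight for $\alpha_0$. For $0\leq i\leq m$ put
\[
\gamma_i=\alpha_0+2\sum_{j=1}^i(\alpha_j+\alpha_j'),\qquad t_i=s_{\gamma_i}.
\]
For $i\geq1$, the element $\sigma_i=s_{\alpha_i}s_{\alpha_i'}$ interchanges $\gamma_{i-1}$ and $\gamma_i$ and fixes the other $\gamma_j$. So the $\gamma_i$ are real roots, and $\ip{\gamma_i}{\gamma_j}=\ip{\gamma_0}{\gamma_1}=-6$ for $i\neq j$. By induction,
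\[
\lambda:=t_0\cdots t_{m-1}\nu=\nu-\sum_{i=0}^{m-1}7^{m-1-i}\gamma_i,\qquad
\mu:=t_0\cdots t_m\nu=\nu-\sum_{i=0}^m7^{m-i}\gamma_i.
\]
Both weights lie in $\Lambda_I^+$, and $\htt_I(\lambda-\mu)=7^m$. Every imaginary root involves $\alpha_0$. So $\lambda\in W\nu$ is positive on the positive imaginary roots, and it is noncritical.

For $0\leq j\leq m$ put $u_j=\sigma_{j+1}\cdots\sigma_m$ and $\beta_j=t_0\cdots t_{j-1}\gamma_j$. Then
\[
u_j\lambda=t_0\cdots t_{j-1}t_{j+1}\cdots t_m\nu,\qquad s_{\beta_j}u_j\lambda=\mu,\qquad\ip{u_j\lambda}{\beta_j}=7^{m-j}.
\]
Thus the $u_j^{-1}\beta_j$ are $m+1$ distinct elements of $\Psi^+_{\lambda,\mu}$, each with sign $\det u_j=1$. By Theorem \ref{thmB} there are no others. Hence $c(\lambda,\mu)=m+1=\tau(7^m)$.
\end{example}

\section{Reflections in double cosets of infinite Weyl groups}

In this section $W$ is an infinite irreducible Weyl group, and $P,Q$ are proper parabolic subgroups with $P\cap Q=1$.

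\subsection{Affine Weyl groups}
Write $W=W_0\ltimes L$, where $W_0$ is the Weyl group of an irreducible root system $\Phi_0$ in a Euclidean space and $L$ is the coroot lattice. The reflection in the wall $\ip{x}{\alpha}=k$ is $s_{\alpha,k}$. Choose points $p,q$ with stabilizers $P,Q$, and put $d=q-p$. Taking linear parts identifies $P$ with
\[
\bar P=\{w\in W_0\mid wp-p\in L\}.
\]
The stabilizer of $d$ in $\bar P$ is trivial. Call $\alpha\in\Phi_0$ \emph{cancelling} if $s_\alpha d=ud$ for some $u\in\bar P$ with $\det u=-1$.

\begin{lemma}\label{line}
If $\alpha$ is not cancelling, then $s_{\alpha,k}$ is admissible with $C(s_{\alpha,k})\in\{1,2\}$ for all but at most $N_0=2+|\Phi_0^+|(|W_0|+1)$ integers $k$.
\end{lemma}

\begin{proof}
Put $t=s_{\alpha,k}$. As $k$ varies, $y=tq-p$ runs through distinct points of the line $\ell_\alpha=d+\bbR\alpha$. Discard the $k$ for which $t\in P\cup Q$, or $y$ lies on a reflecting hyperplane of $\bar P$, or $y$ lies on a line $u\ell_\gamma\neq\ell_\alpha$ with $u\in\bar P$ and $\gamma\in\Phi_0$. At most $N_0$ values are discarded. For the others $t$ is admissible.

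A reflection $t'=s_{\gamma,l}$ in $PtQ$ satisfies $y=u(t'q-p)$ for some $u\in\bar P$. It is determined by $u$, and it contributes $\det u$ to $C(t)$. By the choice of $k$ we have $u\ell_\gamma=\ell_\alpha$. So $ud$ is a point of $\ell_\alpha$ with the same length as $d$, that is, $ud=d$ or $ud=s_\alpha d$. The first case gives $u=1$. The second holds for at most one $u$, and then $\det u=1$.
\end{proof}

\begin{lemma}\label{span}
If $P$ is not special, the roots that are not cancelling span $\bbR\Phi_0$.
\end{lemma}

\begin{proof}
Suppose that a nonzero linear form $f$ vanishes on these roots. Let $\Phi_d$ be the set of roots orthogonal to $d$. Its Weyl group $W_d$ is the stabilizer of $d$ in $W_0$. No root of $\Phi_d$ is cancelling, so $f$ vanishes on $\Phi_d$.

Let $\alpha$ be a root with $f(\alpha)\neq0$. We show that $s_\alpha\in\bar P$. The subsystem $\Theta=\Phi_0\cap(\bbR\Phi_d+\bbR\alpha)$ has a simple system formed by a simple system of $\Phi_d$ and one more root $\gamma$. This extends to a simple system of $\Phi_0$ \cite[VI.1.7]{Bo}. Since $f(\gamma)\neq0$, the root $\gamma$ is cancelling, so $s_\gamma w\in\bar P$ for some $w\in W_d$. Then $wp-s_\gamma p\in L$, which gives
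\[
\ip{p}{\gamma}\gamma^\vee\in L+\bbR\Phi_d.
\]
The simple coroots are a basis of $L$. Hence $\ip{p}{\gamma}\in\bbZ$ and $s_\gamma\in\bar P$.

The same argument applies to each $W_d$-conjugate of $\gamma$. Their reflections generate a normal subgroup $N$ of $W(\Theta)$ with $N\subset\bar P$. As $\bar P\cap W_d=1$, we get $W(\Theta)=N\rtimes W_d$. Write $s_\alpha=uw$ accordingly. The projection to $W_d$ sends each reflection to a reflection or to $1$. Now $s_\alpha d=ud$ and $\alpha$ is cancelling, so $\det u=-1$. Therefore $w=1$ and $s_\alpha\in\bar P$.

The reflections $s_\alpha$ with $f(\alpha)\neq0$ generate a normal subgroup of $W_0$. It contains every reflection, since each $W_0$-orbit of roots spans $\bbR\Phi_0$. So $\bar P=W_0$, a contradiction.
\end{proof}

\begin{prop}\label{aff}
If $P$ and $Q$ are both special, then $C(t)=0$ for every admissible $t$. Otherwise there is a spanning set of roots $\alpha\in\Phi_0$ for each of which $s_{\alpha,k}$ is admissible and $C(s_{\alpha,k})\neq0$, with at most $N_0$ exceptions $k$.
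\end{prop}

\begin{proof}
In the first case, every reflection $t'$ is parallel to unique reflections $s\in P$ and $s'\in Q$. The map $t'\mapsto st's'$ is a sign reversing involution on the reflections in $PtQ$. In the second case we may assume by symmetry that $P$ is not special, and apply Lemmas \ref{line} and \ref{span}.
\end{proof}

\subsection{Indefinite Weyl groups}
Now let $W$ be the Weyl group of an indecomposable symmetrizable matrix of indefinite type, with linearly independent simple roots $\Delta$. Let $\caL\subset\bbR\Delta$ be the set of limits of sequences $\beta_k/\htt\beta_k$ with $\beta_k\in\Phi^+$ and $\htt\beta_k\to\infty$. It is nonempty and compact, and its points are isotropic. For $\xi\in\caL$ and $w\in W$, the vector $w\xi$ has nonnegative coordinates and $w\xi/\htt(w\xi)\in\caL$. By (\ref{tri}), no point of $\caL$ is orthogonal to $\Delta$.

\begin{lemma}\label{generic}
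There is $\xi\in\caL$ whose coordinates are linearly independent over $\bbQ$.
\end{lemma}

\begin{proof}
By Baire's theorem it suffices to show that $\{f\neq0\}$ is dense in $\caL$ for each nonzero linear form $f$ with $f(\Delta)\subset\bbZ$. Let $\xi=\lim\beta_k/\htt\beta_k$. The span of the real roots on which $f$ is nonzero is $W$-stable, so it is $\bbR\Delta$. Hence there is $\alpha\in\Phi$ with $f(\alpha)\neq0$ and $\ip{\alpha}{\xi}\neq0$.

Whenever $f(\beta_k)=0$, replace $\beta_k$ by the positive one of the roots $\pm s_{\beta_k}\alpha$. The limit is unchanged, because $|\ip{\alpha}{\beta_k^\vee}|\to\infty$. So we may assume that $|f(\beta_k)|\geq1$ for all $k$. Put $\xi'=s_\alpha\xi$. Then $\ip{\xi'}{\xi}<0$, so $\ip{\xi'}{\beta_k^\vee}\to-\infty$. After rescaling, the vectors $s_{\beta_k}\xi'=\xi'-\ip{\xi'}{\beta_k^\vee}\beta_k$ are points of $\caL$ tending to $\xi$. For large $k$, the form $f$ does not vanish on them.
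\end{proof}

Fix such a point $\xi=\lim\beta_k/\htt\beta_k$. All coordinates of each $w\xi$ are positive, and $\xi$ is orthogonal to no real root.

\begin{lemma}\label{proper}
Let $\lambda$ be an integral weight in the Tits cone with trivial stabilizer in $P$. There is a finite set $P_0\subset P$ such that, for all large $k$, we have $\ip{u\lambda}{\beta_k}>\ip{\lambda}{\beta_k}$ whenever $u\in P\setminus P_0$.
\end{lemma}

\begin{proof}
Conjugating all the data, we may assume that $P=W_I$ with $I\neq\Delta$ and $\lambda\in\Lambda_I^+$. We first show that some $u_0\xi$ with $u_0\in W_I$ is antidominant for $I$.

Otherwise there is an infinite sequence $\xi_0=\xi$, $\xi_{j+1}=s_{\gamma_j}\xi_j$ with $\gamma_j\in I$ and $\ip{\xi_j}{\gamma_j}>0$. The coordinates decrease and stay positive, so $\xi_j$ tends to a limit $\zeta$. The roots that occur infinitely often among the $\gamma_j$ are orthogonal to $\zeta$, and they generate an infinite group. Let $K$ be a connected component of this set of roots which is not of finite type. Take $z$ as in (\ref{tri}), so that $\ip{\zeta}{z}=0$. Some $\alpha\in\Delta\setminus K$ is adjacent to $K$. It occurs only finitely often, so the $\alpha$-coordinate of $\zeta$ is positive. But $\ip{z}{\alpha}<0$, and $z$ pairs nonpositively with every simple root. This gives $\ip{\zeta}{z}<0$, a contradiction.

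As $u_0\xi$ is regular, there is $\epsilon>0$ with $\ip{u_0\beta_k}{\alpha^\vee}\leq-\epsilon\htt\beta_k$ for $\alpha\in I$ and large $k$. By (\ref{tele}) there is $\epsilon'>0$ such that
\[
\ip{\lambda}{uu_0\beta_k}\geq\ip{\lambda}{u_0\beta_k}+\epsilon'\ell(u)\htt\beta_k\qquad(u\in W_I).
\]
Since $\ip{\lambda}{u_0\beta_k}$ and $\ip{\lambda}{\beta_k}$ are $O(\htt\beta_k)$, the lemma follows.
\end{proof}

\begin{prop}\label{ind}
Suppose that $|\Delta|\geq3$. For all large $k$, the reflection $t=s_{\beta_k}$ is admissible and is the only reflection in $PtQ$. In particular $C(t)=1$.
\end{prop}

\begin{proof}
Choose integral weights $\nu,\lambda$ in the Tits cone with stabilizers $P,Q$. Since $P$ and $Q$ are proper, $\ip{w\nu}{\xi}$ and $\ip{w\lambda}{\xi}$ are positive for all $w\in W$. So $\ip{\nu}{\beta_k}$ and $\ip{\lambda}{\beta_k}$ tend to $+\infty$, and $t\notin P\cup Q$ for large $k$. It remains to show that for large $k$ the equation
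\begin{equation}\label{partner}
s_{\beta}=us_\gamma v\qquad(\beta=\beta_k,\ \gamma\in\Phi^+,\ u\in P,\ v\in Q)
\end{equation}
forces $u=v=1$. Suppose that it has another solution for infinitely many $k$. If $u=1$, then $s_\gamma\lambda=s_\beta\lambda\neq\lambda$, so $\gamma=\beta$ and $v=1$. By symmetry both $u$ and $v$ are nontrivial.

Put $B_x=x-s_\beta x$ and $G_x=x-s_\gamma x$. From (\ref{partner}) we get $\ip{\nu}{B_\lambda}=\ip{\nu}{G_\lambda}$, and hence
\[
\ip{B_\lambda}{B_\lambda}\ip{B_\nu}{B_\nu}=4\ip{\nu}{B_\lambda}^2=4\ip{\nu}{G_\lambda}^2=\ip{G_\lambda}{G_\lambda}\ip{G_\nu}{G_\nu}.
\]
By the symmetry between $(P,\nu)$ and $(Q,\lambda)$, we may assume that $\ip{G_\lambda}{G_\lambda}\leq\ip{B_\lambda}{B_\lambda}$ for infinitely many $k$. Write
\[
B=B_\lambda,\qquad\eta=\lambda-u\lambda,\qquad B'=uG_\lambda=B-\eta.
\]
We have $\ip{\eta}{\eta}>0$ by (\ref{pos}). So $\ip{B'}{B'}\leq\ip{B}{B}$ gives $\ip{B}{\eta}>0$, that is, $\ip{u\lambda}{\beta}<\ip{\lambda}{\beta}$. By Lemma \ref{proper} we may pass to a subsequence on which $u$, and therefore $\eta$, is constant. Along it,
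\[
X:=\frac{2B}{\ip{B}{B}}=\frac{B}{\ip{\lambda}{B}}\longrightarrow\frac{\xi}{\ip{\lambda}{\xi}},\qquad
X':=\frac{2B'}{\ip{B'}{B'}}=\frac{B'}{\ip{u\lambda}{B'}}\longrightarrow\frac{\xi}{\ip{u\lambda}{\xi}}.
\]

Consider $w_k=s_\beta s_{u\gamma}=s_Bs_{B'}\in W$. Using $2\ip{B}{B'}=\ip{B}{B}+\ip{B'}{B'}-\ip{\eta}{\eta}$, we find
\[
w_ky=y-\ip{y}{\eta}X+\ip{y}{X'}\eta-\tfrac12\ip{\eta}{\eta}\ip{y}{X'}X.
\]
Thus $w_k$ converges. Since $W$ acts faithfully on the root lattice, $w_k$ is eventually equal to a fixed $w$. We have $w\neq1$, because $wu\lambda=\lambda$. So the image of $w-1$ on $\frh^*$ is the plane spanned by the roots $\beta_k$ and $u\gamma$. This fixed rational plane contains infinitely many $\beta_k$, so it contains $\xi$. As $|\Delta|\geq3$, this contradicts the choice of $\xi$.
\end{proof}

\section{Simplicity of generalized Verma modules}

\subsection{Nonnegative level}
\begin{theorem}\label{thmA}
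Let $\lambda\in\Lambda_I^+$ have nonnegative level. Then $M_I(\lambda)$ is simple if and only if $\lambda$ is noncritical and every component of $\Phi_{[\lambda]}$ satisfies one of the conditions $(1)$--$(3)$ of Theorem A.
\end{theorem}

\begin{proof}
By Lemma \ref{critical} we may assume that $\lambda$ is noncritical. By Lemma \ref{dom} it is $W_{[\lambda]}$-conjugate to a dominant weight. Theorem \ref{crit} and Lemma \ref{red} then show that $M_I(\lambda)$ is simple exactly when each component $\Phi'$ has the following property:
\begin{itemize}
\item[$(*)$] $C(s_\beta)=0$ for all $\beta\in\Phi'\cap\Phi^+$ such that $s_\beta$ is admissible and $\ip{\lambda}{\beta}>0$.
\end{itemize}
Under condition (1) there is no such root. If $\Phi'$ is finite, the same two results show that $(*)$ is equivalent to (2).

Assume now that $\Phi'$ is infinite and that (1) fails, so that $P$ and $Q$ are proper. Condition (3) implies $(*)$ by Proposition \ref{aff}. Suppose that (3) fails. Only finitely many positive roots of $\Phi'$ pair negatively with $\lambda$. So it suffices to find infinitely many admissible $t$ with $C(t)\neq0$. If the simple system $\Delta'$ of $\Phi'$ is finite, we realize $W(\Phi')$ as the Weyl group of its Cartan matrix and apply Proposition \ref{aff} or Proposition \ref{ind}.

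Let $\Delta'$ be infinite, and write $Q=xW_Jx^{-1}$ with $J\subset\Delta'$. Choose a finite connected $K\subset\Delta'$ with $|K|>\dim\frh+1$, $x\in W_K$, $I\cap\Delta'\subsetneq K$ and $K\not\subset J$. Then $P$ and $Q\cap W_K=xW_{J\cap K}x^{-1}$ are proper parabolic subgroups of $W_K$. Proposition \ref{ind} gives infinitely many $t\in W_K$ for this pair, and they are admissible for $(P,Q)$.

For such a $t$, suppose that $utv=s_\gamma$ with $u\in P$ and $v\in Q$. Take a finite $K'\supset K$ with $v\in W_{K'}$. In a realization of $K'$ with independent simple roots, choose a weight $\lambda'$ with stabilizer $Q\cap W_{K'}$. The vector $\lambda'-s_\gamma\lambda'=\lambda'-ut\lambda'$ lies in the span of $K$. It is nonzero, since $t\notin P(Q\cap W_K)$. Hence $s_\gamma\in W_K$ and $v\in W_K$. This forces $u=v=1$, so $C(t)=1$.
\end{proof}

\begin{cor}\label{weyl}
Let $\frg$ be the untwisted affinization of a simple Lie algebra with root system $\bar\Phi$, with long roots of norm $2$ and Weyl vector $\bar\rho$. Let $\kappa=k+h^\vee\in\bbQ^{>0}$. The Weyl module of level $k$ and dominant integral highest weight $\Lambda$ is simple if and only if $\ip{\Lambda+\bar\rho}{\alpha}\in\kappa\bbZ$ for all $\alpha\in\bar\Phi$.
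\end{cor}

\begin{proof}
Here $\Phi_I=\bar\Phi$. The system $\Phi_{[\lambda]}$ is irreducible and affine, and $W_I$ is special in its Weyl group. The subgroup $W(\Phi_\lambda)$ is special exactly when, for each $\alpha\in\bar\Phi$, some $\ip{\lambda}{\alpha+n\delta}=\ip{\Lambda+\bar\rho}{\alpha}+n\kappa$ vanishes.
\end{proof}

\subsection{Negative level}
Let $\frg$ be affine. If $\ip{\lambda}{\delta}\notin\bbQ$, then $\Phi_{[\lambda]}$ is finite. If $\ip{\lambda}{\delta}\in\bbQ$, all its components are affine. For $\ip{\lambda}{\delta}\in\bbQ^{<0}$ the orbit $W_{[\lambda]}\lambda$ contains an antidominant weight \cite[Proposition 5.8]{K}. So Lemma \ref{red} applies at every noncritical level, and the components can be treated one at a time.

\begin{theorem}\label{thmC}
Let $\frg$ be affine and $\lambda\in\Lambda_I^+$. Suppose that $\ip{\lambda}{\delta}\in\bbQ^{<0}$ and that $\Phi_{[\lambda]}$ is irreducible. If $W_I$ and $W(\Phi_\lambda)$ are special in $W_{[\lambda]}$, then $M_I(\mu)$ is simple for all $\mu\in W_{[\lambda]}\lambda\cap\Lambda_I^+$. Otherwise it is simple for only finitely many such $\mu$.
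\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{aff}. For the second, realize $W_{[\lambda]}$ as in \S5.1. Let $\lambda_0$ be the antidominant conjugate of $\lambda$. Choose $p$ and $q_0$ in the closed fundamental alcove with stabilizers $W_I$ and $W(\Phi_{\lambda_0})$. To $\mu=x\lambda_0$ we attach the point $q=xq_0$, which determines $\mu$. The roots in $\Psi_\mu^+$ correspond to the walls that strictly separate $p$ from $q$. At least $|\ip{q-p}{\alpha}|-1$ of these walls are orthogonal to a given $\alpha\in\Phi_0$.

If $M_I(\mu)$ is simple, Proposition \ref{aff} gives $|\ip{q-p}{\alpha}|\leq N_0+1$ for a spanning set of roots $\alpha$. This confines $q$ to a bounded region, which contains finitely many points of the orbit of $q_0$.
\end{proof}

\section{Jantzen coefficients for classical affine Lie algebras}

\subsection{Segments}
Let $D$ be the group of maps $z\mapsto\pm z+2m$ of $\bbR$ with $m\in\bbZ$, and put $r_m(z)=2m-z$. The group $G=D\wr S_n$ acts on $\bbR^n$. Its reflections are the maps $r_m^{(i)}$, which apply $r_m$ to the $i$-th coordinate, and the maps
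\[
t_{ij}(g):(z_i,z_j)\mapsto(gz_j,g^{-1}z_i)\qquad(g\in D).
\]
Fix $E\subset\bbZ/2\bbZ$, and write $m\in E$ when the residue of $m$ lies in $E$. Let $W$ be generated by all $t_{ij}(g)$ and by the $r_m^{(i)}$ with $m\in E$. For $|E|=2,1,0$ it has type $\tilde C_n$ $(n\geq2)$, $\tilde B_n$ $(n\geq3)$, $\tilde D_n$ $(n\geq4)$ respectively. The quotient $G/W$ is an $\mathbb F_2$-vector space with one basis vector for each residue $e\notin E$, namely the class of any $r_m^{(i)}$ with $m\equiv e$.

A \emph{segment} $[x,y]$ is the $D$-orbit of $(x,y)\in\bbR^2$. The segments $o_e=[e,e]$ for $e=0,1$ are called \emph{neutral}. To points $p=(x_i)$ and $q=(y_i)$ we attach the multiset $S(p,q)$ of the segments $[x_i,y_i]$. The pair $(p,q)$ has trivial stabilizer in $W$ exactly when these segments are distinct and none is $o_e$ with $e\in E$. Its stabilizer in $G$ is then generated by the $r_{x_i}^{(i)}$ for which $[x_i,y_i]$ is neutral.

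Introduce symbols $\theta(p,q)$ subject to $\theta(wp,wq)=\det(w)\theta(p,q)$ for $w\in W$, with $\theta(p,q)=0$ if the stabilizer in $W$ is nontrivial. They span a free abelian group. If $p,q$ have stabilizers $P,Q$ and $t$ is admissible, then $C(t)$ is the coefficient of $\theta(p,tq)$ in $\sum\theta(p,t'q)$, summed over the reflections $t'$ of $W$.

The operator $R_m\theta(p,q)=\theta(r_m^{(i)}p,r_m^{(i)}q)$ depends only on the parity of $m$. It equals $-1$ for $m\in E$. A product of distinct operators $R_e$ with $e\notin E$ fixes a nonzero $\theta(p,q)$ if all the corresponding $o_e$ lie in $S(p,q)$. Otherwise it sends $\theta(p,q)$ to a different basis element, up to sign.

\subsection{The coefficients}
Let $t$ be admissible, and put $S=S(p,q)$ and $S'=S(p,tq)$. These sets differ, because $|q-p|\neq|tq-p|$. So $S\setminus S'$ has one or two elements. If it has two, we may conjugate by $G$ and assume that $t$ is the transposition $t_{12}(1)$.

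\begin{theorem}\label{thmD}
Keep the above notation.
\begin{itemize}
\item[(1)] Suppose that $|S\setminus S'|=2$ and $t=t_{12}(1)$. If $x_1-x_2$ and $y_1-y_2$ are even integers, then $C(t)=0$. If $x_1,x_2,y_1,y_2$ are integers, $x_1+x_2=y_1+y_2$ is odd, and $o_e\in S\cap S'$ for all $e\notin E$, then $C(t)=1+(-1)^{|E|}$. In all other cases $C(t)=1$.
\item[(2)] Suppose that $S\setminus S'=\{[x,y]\}$, where $(x,y)=(x_i,y_i)$. The set $M=\{m\in\bbZ\mid[x,2m-y]\in S'\setminus S\}$ has at most two elements. Let $e_m,a_m,b_m\in\{0,1\}$ indicate the conditions
\[
m\in E,\qquad[m,y]\in S\cap S',\qquad[x,m]\in S\cap S'
\]
respectively. Then $C(t)$ is the coefficient of $\theta(p,tq)$ in
\[
\sum_{m\in M}(e_m+a_mR_m-b_m)\,\theta(p,r_m^{(i)}q).
\]
\end{itemize}
For type $\tilde A_{n-1}$, replace $D$ by its subgroup of translations and let $W$ be generated by the $t_{ij}(g)$. Then only $(1)$ occurs, and its second case is to be omitted.
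\end{theorem}

\begin{proof}
(1) Put $a=x_1-x_2$, $b=y_1-y_2$, $d_i=y_i-x_i$ and $(f_1,f_2)=(y_2-x_1,y_1-x_2)$. Then $f_1+f_2=d_1+d_2$, $f_2-f_1=a+b$ and $|f|^2-|d|^2=2ab\neq0$.

Let $H$ be the group of elements of $G$ which fix $p$ and $q$ and move only the first two coordinates. Let $t'\in PtQ$ be a reflection and $1\neq h\in H$. Then $\theta(p,ht'h^{-1}q)$ arises from $\theta(p,t'q)$ by operators $R_e$ with $e\notin E$ and $o_e\notin S'$. Hence
\begin{equation}\label{neutral}
ht'h^{-1}\notin PtQ.
\end{equation}

Let $t'\neq t$ be a reflection in $PtQ$. It must change the first two segments, so $t'=t_{12}(g)$. Let $\varepsilon=\pm1$ be the linear part of $g$. The vector $f'=(gy_2-x_1,y_1-gx_2)$ is a signed permutation of $f$, and $f_1'+f_2'=d_1+\varepsilon d_2$. If $\varepsilon=-1$, then $|d_1-d_2|$ equals $|f_1+f_2|$ or $|f_1-f_2|$. The latter would give $|f|=|d|$. So $d_1d_2=0$, and after relabelling we may assume that $d_2=0$. In all cases $f_1'+f_2'=f_1+f_2$, whence $f'=f$ or $f'=(f_2,f_1)$.

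If $f'=f$, then $g$ fixes $x_2$ and $y_2$, contradicting (\ref{neutral}). So $f'=(f_2,f_1)\neq f$, and $g$ moves both $x_2$ and $y_2$ by $a+b$. The new segments $[x_1,x_1+f_2]$ and $[y_1-f_1,y_1]$ must equal $[x_1,y_2]$ and $[x_2,y_1]$ in some order.

Suppose first that $[x_1,x_1+f_2]=[x_2,y_1]$ and $[y_1-f_1,y_1]=[x_1,y_2]$. Then $a\in2\bbZ$ if $f_2\neq0$, and $b\in2\bbZ$ if $f_1\neq0$. If $f_1f_2=0$, then $d_2\neq0$, so $g$ is a translation and $a+b\in2\bbZ$. Thus $a,b\in2\bbZ$ in any event. Conversely, if $a,b\in2\bbZ$, the reflection in $z_1-z_2=a+b$ is the product of $t$ with the parallel reflections in $P$ and $Q$. It contributes $-1$. It is $H$-conjugate to $t'$, so it equals $t'$ by (\ref{neutral}). This is the first case.

Suppose next that the order is the other one. Then $f_2=-f_1\neq0$ and $x_1,y_1\in\bbZ$, so $d_1=-d_2$. If $d_2=0$, then $gx_2=r_{x_1}x_2$ and $t'$ is $H$-conjugate to $t$, which is impossible. So $g$ is the translation by $-2f_1$, and $x_2,y_2\in\bbZ$. The first two segments of $S$ are distinct, so $x_1+x_2$ is odd. Moreover,
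\[
(p,t'q)=r_{x_1}^{(1)}r_{x_2}^{(2)}(p,tq),\qquad\mbox{so}\quad\theta(p,t'q)=R_0R_1\theta(p,tq).
\]
This is a multiple of $\theta(p,tq)$ exactly when $o_e\in S\cap S'$ for all $e\notin E$, and the multiple is $(-1)^{|E|}$. Conversely, the conditions of the second case imply $f_1\neq0$, since otherwise $S'\setminus S$ contains a neutral segment. So they do produce this reflection $t'\neq t$.

(2) If $m\neq m'$ lie in $M$, then $x\in\bbZ$ and $m+m'=x+y$. So $|M|\leq2$. We list the reflections $t'$ with $S(p,t'q)=S'$. Those of the form $r_m^{(i)}$ give the terms $e_m$.

Any other one is some $t_{ij}(g)$. Put $(x',y')=g(x_j,y_j)$, so that $x'\neq x$ and $y'\neq y$. The new segments are $[x,y']$ and $[x',y]$, and one of them must equal $[x',y']$. Exactly one does, since the segments of $S'$ are distinct.

If $[x',y]=[x',y']$, then $(x',y')=(m,2m-y)$ with $m\in M$ and $a_m=1$. In this case $(p,t'q)=r_{x_j}^{(j)}(p,r_m^{(i)}q)$ and $x_j\equiv m\pmod 2$. This gives the term $R_m$.

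If $[x,y']=[x',y']$, then $(x',y')=(2m-x,m)$ with $m\in M$ and $b_m=1$. In this case $(p,t'q)=t_{ij}(r_mg)(p,r_m^{(i)}q)$. This gives the term $-1$.

Conversely, let $m\in M$. Then $m\neq x,y$, so the segments $[m,y]$ and $[x,m]$ are not neutral. Each of the conditions $a_m=1$ and $b_m=1$ therefore determines exactly one such reflection.

In type $\tilde A$ the difference $y-x$ is an invariant of the segment $[x,y]$. This rules out case (2), and also the second order in the proof of (1). The rest of that proof applies with $\varepsilon=1$ and $H=1$.
\end{proof}

\begin{cor}\label{bound}
Let $\frg$ be affine and let $\lambda\in\Lambda_I^+$ be noncritical. Then $|c(\lambda,\mu)|\leq240$. The best bound is $1$ if the Weyl group of $\frg$ has type $\tilde A$, and is $2$ if it has type $\tilde B$, $\tilde C$ or $\tilde D$.
\end{cor}

\begin{proof}
We use Lemma \ref{red}. A finite component gives a coefficient of finite type. By \cite[Theorem C]{XZ} its absolute value is at most $2$, and at most $1$ for a classical component.

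For an affine component, the points $t'q-p$ with $t'\in PtQ$ all have the same length. Each line $\ell_\alpha$ contains at most two of them; compare \cite[Lemma 4.4]{AK}. So $|C(t)|\leq|\Phi_0|$. For exceptional $\frg$ this is at most $240$.

If $\frg$ is classical, so are all the components, and they have type $A$ or $\tilde A$ when $\frg$ has Weyl group of type $\tilde A$. In Theorem \ref{thmD}(2), each $m$ contributes $0$ or $\pm1$. Indeed, the operator is $1-a_m-b_m$ if $m\in E$, and $a_mR_m-b_m$ if $m\notin E$. This gives the upper bounds.

The value $1$ occurs for Verma modules. For the value $2$, take the following segments and complete them by generic ones. In type $\tilde C$ take $[0,2],[1,-1]$ and $t=t_{12}(1)$. In type $\tilde D$ adjoin $o_0$ and $o_1$ to these. In type $\tilde B$, with $E=\{0\}$, take $[1,3],o_1$ and $t=r_0^{(1)}$; here $M=\{0,4\}$. In each case $C(t)=2$. After conjugation, $P=W_I$ and $Q$ is the stabilizer of an integral $\lambda\in\Lambda_I^+$. We take $\lambda$ of negative level if the wall of $t$ separates $p$ from $q$, and of positive level otherwise. Lemma \ref{red} then gives a coefficient $\pm2$.
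\end{proof}

\end{document}
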